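\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of asymptotic optimality for ERSC of many-server queues]
{A Short Proof of Asymptotic Optimality for Ergodic Risk Sensitive Control of Multiclass Many-Server Queues with Abandonment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
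We consider the scheduling of a multiclass $M/M/n+M$ queue in the Halfin--Whitt regime with an ergodic risk sensitive cost. Anugu and Pang showed that the optimal value converges to that of the limiting diffusion, by means of variational representations and a stochastic differential game. We give a short proof of this theorem, under the same hypotheses and for the same history-dependent policies. The principal eigenfunction of the limiting Bellman operator, plus or minus a small multiple of an explicit Lyapunov function, is a strict supersolution or subsolution. These two inequalities have to be transferred to the queue only on a bounded set, where Taylor's formula suffices. The proof also exhibits a state-dependent priority rule that is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a pool of $n$ identical servers shared by $d$ classes of impatient jobs, in the Halfin--Whitt regime. Let $\hat Q^n$ be the vector of diffusion-scaled queue lengths and let $\kappa\in\RR^d_+$. In the ergodic risk sensitive control (ERSC) problem, one chooses a preemptive work-conserving policy so as to minimize
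\[
\limsup_{T\to\infty}\frac1T\log\E\Big[\exp\Big(\int_0^T\kappa\cdot\hat Q^n_t\,dt\Big)\Big].
\]
The main theorem of Anugu and Pang \cite{AP24} states that the optimal value converges, as $n\to\infty$, to the optimal ERSC value of the limiting controlled diffusion. Our purpose is to give a simple proof of that theorem.

The corresponding results for discounted and for long-run average costs are due to Atar, Mandelbaum and Reiman \cite{AMR04} and to Arapostathis, Biswas and Pang \cite{ABP15}. The argument of \cite{ABP15} relies on the cost being linear in the mean empirical measure, which the ERSC cost is not. In \cite{AP24}, linearity is restored by variational formulas for Brownian and Poisson functionals, at the price of auxiliary controls. The lower bound then goes through a zero-sum game, and the upper bound through several truncations and a tightness analysis of the auxiliary controls. That proof also uses the drift inequalities of \cite{AHP21} and the solution of the ERSC problem for diffusions in \cite{ABS19}. The variational approach is developed further in \cite{AP25}.

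Our proof uses none of these results, and no weak convergence. It rests on the fact that a supersolution bounds the ERSC cost from above and a subsolution bounds it from below. We construct a Lyapunov function $\cV$ and a positive eigenfunction $\Psi\le C\cV$ of the limiting Bellman operator, with eigenvalue $\theta$. For small $\eps>0$, the functions
\[
f_-=\Psi-\eps\cV^2\qquad\text{and}\qquad f_+=\Psi+\eps\cV^2
\]
are a strict subsolution at level $\theta-\delta$ and a strict supersolution at level $\theta+\delta$. On any bounded set, they remain so for the $n$th queue when $n$ is large.

The square on $\cV$ is what reduces both bounds to bounded sets. For the lower bound, we stop the process when it leaves $\{f_->0\}$, and this set is bounded. For the upper bound, we use $f_+\wedge M\cV$ with a large constant $M$, and this function equals $M\cV$ outside a bounded set. The functions $f_\pm$ also show that $\theta$ is the optimal value for the diffusion. Finally, the Bellman minimum is attained by keeping the whole queue in a single class. On bounded sets the $n$th system can do this exactly, so its control need not be smoothed or rounded.

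Several of the ingredients are known. Bounding a principal eigenvalue by sub- and supersolutions is classical \cite{BNV94}, and so is the use of monotonicity and consistency to pass to the limit in a difference scheme \cite{BS91}. The solution of a limiting Bellman equation serves as a test function for the queue in \cite{AMR04,AG12}, for discounted costs; see \cite{BD17} for generator comparison in steady state. Our Lyapunov function is a variant of the one in \cite{AHP21}, which is related to the test functions of \cite{GS12}, and the difference form of the generator is also used in \cite{AHP21}. The eigenfunction is obtained by the usual exhaustion with balls, as in \cite{AB18,ABS19}. Policies that hold the backlog in the currently cheapest class appear, for other criteria, in \cite{HZ04,AK23}. What we add is the reduction of the ERSC limit theorem to a bounded set by means of $f_-$ and $f_+\wedge M\cV$.

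\subsection{Organization of the paper}
Section~\ref{sec-model} contains the two control problems and the theorem. The test functions are built in Section~\ref{sec-test}, and they yield the lower bound in Section~\ref{sec-lower} and the upper bound in Section~\ref{sec-upper}. The Appendix derives the existence of $\Psi$ from elliptic theory in balls.

\subsection{Notation}
We write $e_1,\dots,e_d$ for the standard basis of $\RR^d$, $e=e_1+\dots+e_d$, and $\bU\doteq\{u\in\RR^d_+:e\cdot u=1\}$. The Euclidean norm is $\|\cdot\|$, and $B_R\doteq\{x:\|x\|<R\}$. For real numbers, $s\wedge t=\min\{s,t\}$ and $t^\pm=\max\{\pm t,0\}$. A function is inf-compact if its sublevel sets are compact. The letter $C$ denotes constants that may change from line to line and do not depend on $x$, $u$ or $n$.

\section{Model and Results}\label{sec-model}

\subsection{ERSC for the queueing system}
In the $n$th system, class $i$ has arrival rate $\lambda^n_i$, service rate $\mu^n_i$ and abandonment rate $\gamma^n_i$, all positive. There are constants $\lambda_i,\mu_i,\gamma_i>0$ and $\hat\lambda_i,\hat\mu_i\in\RR$ such that the numbers $\rho_i\doteq\lambda_i/\mu_i$ sum to one and
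\[
\frac{\lambda^n_i-n\lambda_i}{\sqrt n}\to\hat\lambda_i,\qquad \sqrt n(\mu^n_i-\mu_i)\to\hat\mu_i,\qquad \gamma^n_i\to\gamma_i .
\]
Hence $\ell^n_i\doteq(\lambda^n_i-n\rho_i\mu^n_i)/\sqrt n$ converges to $\ell_i\doteq\hat\lambda_i-\rho_i\hat\mu_i$.\footnote{In \cite{AP24}, too, $\ell_i$ is the limit of $\ell^n_i$. The closed form printed there has an extra factor $1/\mu_i$; ours agrees with \cite{AMR04}.}

Let $X^n_t$, $Z^n_t$ and $Q^n_t=X^n_t-Z^n_t$, all in $\ZZ^d_+$, count the jobs in the system, in service and in queue. The initial state is deterministic, and
\begin{equation}\label{eq-dyn}
X^n_{i,t}=X^n_{i,0}+A^n_i(\lambda^n_it)-S^n_i\Big(\mu^n_i\int_0^tZ^n_{i,s}\,ds\Big)-R^n_i\Big(\gamma^n_i\int_0^tQ^n_{i,s}\,ds\Big),
\end{equation}
where $A^n_i,S^n_i,R^n_i$ are independent unit Poisson processes. As in \cite[Definition~2.1]{AP24}, a policy $Z^n$ is \emph{admissible} if it is work-conserving, that is, $e\cdot Z^n_t=(e\cdot X^n_t)\wedge n$, is adapted to the history of the $3d$ counting processes in \eqref{eq-dyn}, and is non-anticipative. The last condition means that the increments of the Poisson processes beyond their current arguments are Poisson and independent of that history. Every work-conserving feedback rule is admissible \cite[Proposition~1]{AMR04}.

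Set $\hat X^n\doteq(X^n-n\rho)/\sqrt n$ and $\hat Q^n\doteq Q^n/\sqrt n$. Work conservation gives $\hat Q^n_t=(e\cdot\hat X^n_t)^+U^n_t$ with $U^n_t\in\bU$, and we identify the policy with $U^n$. When the queue is empty, the value of $U^n_t$ is immaterial. With $r(x,u)\doteq(e\cdot x)^+\,\kappa\cdot u$, the cost and the optimal value are
\begin{equation}\label{eq-cost}
J^n(\hat X^n_0,U^n)\doteq\limsup_{T\to\infty}\frac1T\log\E\Big[\ee^{\int_0^Tr(\hat X^n_t,U^n_t)\,dt}\Big],\qquad
\hat\Lambda^n(\hat X^n_0)\doteq\inf_{U^n}J^n(\hat X^n_0,U^n),
\end{equation}
where the infimum is over all admissible policies.

For $x\in\RR^d$ and $u\in\bU$, put $h\doteq n^{-1/2}$ and
\begin{align}
b^n_i(x,u)&\doteq\ell^n_i-\mu^n_ix_i+(\mu^n_i-\gamma^n_i)(e\cdot x)^+u_i,\notag\\
\cL^u_nf(x)&\doteq\sum_{i=1}^d\Big(\lambda^n_i\big[f(x+he_i)-f(x)\big]+\big(\lambda^n_i-\sqrt n\,b^n_i(x,u)\big)\big[f(x-he_i)-f(x)\big]\Big).\label{eq-gen}
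\end{align}
Along any admissible policy, the second coefficient is the departure rate of class $i$:
\begin{equation}\label{eq-rate}
\lambda^n_i-\sqrt n\,b^n_i(\hat X^n_t,U^n_t)=\mu^n_iZ^n_{i,t}+\gamma^n_iQ^n_{i,t}\ge0 .
\end{equation}
Admissibility enters only through the standard martingale description of \eqref{eq-dyn}; see, e.g., \cite[Chapter~1]{AK15}. The counting processes have no common jumps and have intensities $\lambda^n_i$, $\mu^n_iZ^n_{i,t}$ and $\gamma^n_iQ^n_{i,t}$. Thus, for every $f:\RR^d\to\RR$,
\begin{equation}\label{eq-mart}
f(\hat X^n_t)-\int_0^t\cL^{U^n_s}_nf(\hat X^n_s)\,ds\quad\text{is a local martingale.}
\end{equation}
There is no explosion, since only finitely many jobs arrive in finite time.

\subsection{ERSC for the diffusion limit}
The limiting process solves
\begin{equation}\label{eq-sde}
dX_t=b(X_t,U_t)\,dt+\Sigma\,dW_t,\qquad b_i(x,u)\doteq\ell_i-\mu_ix_i+(\mu_i-\gamma_i)(e\cdot x)^+u_i,
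\end{equation}
where $W$ is a standard Brownian motion in $\RR^d$ and $\Sigma\Sigma^{\mathsf T}=\operatorname{diag}(2\lambda_1,\dots,2\lambda_d)$. A control $U$ is \emph{admissible} if it is $\bU$-valued and jointly measurable, and the increments of $W$ after any time $s$ are independent of $\{U_t,W_t:t\le s\}$. For $X_0=x$, define $J(x,U)$ as in \eqref{eq-cost}, with $(X,U)$ in place of $(\hat X^n,U^n)$, and let
\[
\Lambda(x)\doteq\inf_UJ(x,U),\qquad\Lambda\doteq\inf_{x\in\RR^d}\Lambda(x).
\]

We regard the diffusion as the system with index $n=\infty$. Thus $\hat X^\infty=X$, $J^\infty=J$, and
\[
\cL^u_\infty f\doteq\sum_{i=1}^d\lambda_i\partial_{ii}f+b(\cdot,u)\cdot\nabla f .
\]
By It\^o's formula, \eqref{eq-mart} holds for $n=\infty$ and $f\in\cC^2(\RR^d)$. The convergence of the parameters gives
\begin{equation}\label{eq-drift-conv}
\|b^n(x,u)-b(x,u)\|\le\omega_n(1+\|x\|)\quad\text{on }\RR^d\times\bU,\qquad\text{with }\omega_n\to0 .
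\end{equation}

\subsection{Asymptotic optimality}
The first assertion below is the main theorem of \cite{AP24}. The second comes out of our proof at no extra cost.

\begin{theorem}\label{thm-main}
If $\hat X^n_0\to x_0\in\RR^d$, then
\[
\lim_{n\to\infty}\hat\Lambda^n(\hat X^n_0)=\Lambda .
\]
Moreover, the priority policies $U^{n,*}$ defined in Section~\ref{sec-upper} satisfy $J^n(\hat X^n_0,U^{n,*})\to\Lambda$.
\end{theorem}

We shall show that both sides equal the eigenvalue $\theta$ of Proposition~\ref{prop-eigen}. Lemma~\ref{lem-lower} bounds them from below by $\theta$, and Lemma~\ref{lem-upper} bounds them from above.

\section{Test functions for the ERSC problems}\label{sec-test}

For $n\le\infty$, let $\cG^u_nf\doteq\cL^u_nf+r(\cdot,u)f$. We abbreviate $\cG^u_\infty$ to $\cG^u$.

\subsection{Verification and consistency}

\begin{lemma}\label{lem-verif}
Let $n\le\infty$ and $a\in\RR$. Let $U$ be admissible for the $n$th system started at $x$, and let $f:\RR^d\to\RR$ be continuous, and of class $\cC^2$ if $n=\infty$.
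\begin{enumerate}
\item[(i)] If $\inf f>0$ and $(\cG^{U_t}_n-a)f(\hat X^n_t)\le0$ for all $t$, then $J^n(x,U)\le a$.
\item[(ii)] If $D\doteq\{f>0\}$ is bounded and contains $x$, and $(\cG^u_n-a)f\ge0$ on $D$ for all $u\in\bU$, then $J^n(x,U)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_t\doteq\exp\int_0^t\big(r(\hat X^n_s,U_s)-a\big)ds$, and let $\tau$ be the exit time from a bounded open set containing $x$. By \eqref{eq-mart} and integration by parts,
\[
\E\big[Y_{T\wedge\tau}f(\hat X^n_{T\wedge\tau})\big]=f(x)+\E\int_0^{T\wedge\tau}Y_t\,(\cG^{U_t}_n-a)f(\hat X^n_t)\,dt .
\]
Here the stopped local martingale is bounded on $[0,T]$, because the jumps of $\hat X^n$ have size at most one.

For (i), take the set to be $B_R$ and let $R\to\infty$. Fatou's lemma gives $(\inf f)\,\E[Y_T]\le f(x)$. For (ii), take the set to be $D$. Since $f(\hat X^n_\tau)\le0$ on $\{\tau\le T\}$, we get $(\sup_Df)\,\E[Y_T]\ge f(x)>0$. In both cases, take logarithms, divide by $T$ and let $T\to\infty$.
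\end{proof}

\begin{lemma}\label{lem-consist}
If $f\in\cC^2(\RR^d)$, then $\cG^u_nf(x)\to\cG^uf(x)$ uniformly on bounded subsets of $\RR^d\times\bU$.
\end{lemma}

\begin{proof}
Regrouping \eqref{eq-gen} and using Taylor's formula, we obtain
\begin{align}
\cL^u_nf(x)&=\sum_{i=1}^d\Big(\frac{\lambda^n_i}{n}\,\frac{f(x+he_i)-2f(x)+f(x-he_i)}{h^2}+b^n_i(x,u)\,\frac{f(x)-f(x-he_i)}{h}\Big)\notag\\
&=\sum_{i=1}^d\Big(\frac{\lambda^n_i}{n}\,\partial_{ii}f(\xi_i)+b^n_i(x,u)\,\partial_if(\eta_i)\Big),\label{eq-taylor}
\end{align}
where $\xi_i$ and $\eta_i$ lie on the segment from $x-he_i$ to $x+he_i$. Now use $\lambda^n_i/n\to\lambda_i$, \eqref{eq-drift-conv}, and the uniform continuity of the derivatives of $f$ on bounded sets.
\end{proof}

\subsection{A Lyapunov function}

\begin{lemma}\label{lem-lyap}
There are a smooth inf-compact function $\cV\ge1$ and constants $C_0,n_0$ such that, for $f=\cV$ and for $f=\cV^2$,
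\begin{equation}\label{eq-lyap}
\cG^u_nf(x)\le(C_0-\|x\|)f(x)\qquad\text{for all }x\in\RR^d,\ u\in\bU,\ n_0\le n\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\beta\doteq\min_i\Big(\frac{\gamma_i}{\mu_i}\wedge\frac{\mu_i}{\gamma_i}\Big)\in(0,1],\qquad
\varphi(t)\doteq\log(\ee^t+\ee^{-\beta t}),\qquad g(x)\doteq\sum_{i=1}^d\frac{\varphi(x_i)}{\mu_i}.
\]
The function $\varphi$ is convex, $\varphi(t)\ge t^++\beta t^-$, $-\beta\le\varphi'\le1$, and $\varphi''$ is bounded. Convexity gives $t\varphi'(t)\ge\varphi(t)-\varphi(0)$. Also, $s(1-\gamma_i/\mu_i)\le1-\beta$ for all $s\in[-\beta,1]$, as one checks at the two endpoints. Therefore
\begin{align*}
b(x,u)\cdot\nabla g(x)&=\sum_i\varphi'(x_i)\Big(\frac{\ell_i}{\mu_i}-x_i\Big)+(e\cdot x)^+\sum_iu_i\varphi'(x_i)\Big(1-\frac{\gamma_i}{\mu_i}\Big)\\
&\le C-\sum_i(x_i^++\beta x_i^-)+(1-\beta)\sum_ix_i^+\;=\;C-\beta\sum_i|x_i| .
\end{align*}
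Let $\cV\doteq\ee^{cg}$ with $c\doteq(2+\max_i\kappa_i)/\beta$, and let $f$ be $\cV$ or $\cV^2$. Since $r(x,u)\le(\max_i\kappa_i)\sum_i|x_i|$, we get
\[
b(x,u)\cdot\nabla f(x)+r(x,u)f(x)\le(C-2\|x\|)f(x).
\]
The first and second derivatives of $g$ are bounded, so $|\partial_if(y)|+|\partial_{ii}f(y)|\le Cf(x)$ whenever $\|y-x\|\le1$. This proves \eqref{eq-lyap} for $n=\infty$. It also shows that $|\partial_if(\eta_i)-\partial_if(x)|\le Chf(x)$ in \eqref{eq-taylor}. By \eqref{eq-drift-conv} and the linear growth of $b$, it follows that for finite $n$,
\[
\cG^u_nf(x)\le\big(C-2\|x\|+C(\omega_n+h)(1+\|x\|)\big)f(x).
\]
Choose $n_0$ so that $C(\omega_n+h)\le1$ for $n\ge n_0$.
\end{proof}

\subsection{Strict sub- and supersolutions}
The next statement concerns only the differential operators $\cG^u$. It is proved in the Appendix.

\begin{proposition}\label{prop-eigen}
There are $\theta\le C_0$, $C_1>0$ and $\Psi\in\cC^2(\RR^d)$ such that
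\[
\min_{u\in\bU}\cG^u\Psi=\theta\Psi\qquad\text{and}\qquad0<\Psi\le C_1\cV\qquad\text{on }\RR^d .
\]
\end{proposition}

The part of $\cG^u\Psi(x)$ that depends on $u$ is $(e\cdot x)^+\sum_iu_iI_i(x)$, where
\[
I_i(x)\doteq\kappa_i\Psi(x)+(\mu_i-\gamma_i)\,\partial_i\Psi(x).
\]
Let $j(x)$ be the smallest $i$ that minimizes $I_i(x)$. Then the minimum in Proposition~\ref{prop-eigen} is attained at $u=e_{j(x)}$. Put $K\doteq C_0-\theta+1$.

\begin{lemma}\label{lem-strict}
Let $\delta\in(0,1)$. For every sufficiently small $\eps>0$, the functions $f_\pm\doteq\Psi\pm\eps\cV^2$ satisfy
\begin{align}
(\cG^u_n-\theta+\delta)f_-(x)&>0\qquad\text{for all }u\in\bU,\label{eq-sub}\\
(\cG^u_n-\theta-\delta)f_+(x)&<0\qquad\text{for }u=e_{j(x)},\label{eq-super}
\end{align}
at every $x\in\RR^d$ when $n=\infty$. For each such $\eps$ and each bounded set $D$, both inequalities also hold throughout $D$ for all sufficiently large finite $n$.
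\end{lemma}

\begin{proof}
Consider the continuous function
\[
m(x)\doteq\delta\Psi(x)-\eps(K-\|x\|)\cV^2(x).
\]
It is positive outside $B_K$, and hence positive everywhere when $\eps$ is small. By \eqref{eq-lyap}, we have $(\cG^u-\theta\pm\delta)\cV^2\le(K-\|x\|)\cV^2$. Thus, by Proposition~\ref{prop-eigen}, for $n=\infty$ the left side of \eqref{eq-sub} is at least $m(x)$ and the left side of \eqref{eq-super} is at most $-m(x)$. Since $\inf_Dm>0$, the last assertion follows from Lemma~\ref{lem-consist}.
\end{proof}

\section{Proof of the lower bound}\label{sec-lower}

\begin{lemma}\label{lem-lower}
We have $\Lambda(x)\ge\theta$ for every $x\in\RR^d$, and $\liminf_{n\to\infty}\hat\Lambda^n(\hat X^n_0)\ge\theta$.
\end{lemma}

\begin{proof}
Fix $x$ and $\delta\in(0,1)$. Take $\eps$ as in Lemma~\ref{lem-strict}, and so small that $f_-(x)>0$. The open set $D\doteq\{f_->0\}$ lies in $\{\cV<C_1/\eps\}$, so it is bounded. By \eqref{eq-sub} and Lemma~\ref{lem-verif}(ii), $J(x,U)\ge\theta-\delta$ for every admissible control $U$.

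Now let $x=x_0$. For all large $n$, we have $\hat X^n_0\in D$, and \eqref{eq-sub} holds on $D$. For these $n$, Lemma~\ref{lem-verif}(ii) gives $J^n(\hat X^n_0,U^n)\ge\theta-\delta$ for every admissible policy $U^n$. Since $\delta$ is arbitrary, both claims follow.
\end{proof}

\section{Proof of the upper bound}\label{sec-upper}

Let $U^{n,*}$ be the following preemptive priority policy. When $\hat X^n_t=x$, servers are assigned first to the classes other than $j(x)$, in the order of their labels, and then to class $j(x)$. This is a work-conserving feedback rule, so it is admissible.

\begin{lemma}\label{lem-upper}
We have $\Lambda(x)\le\theta$ for every $x\in\RR^d$, and $\limsup_{n\to\infty}J^n(\hat X^n_0,U^{n,*})\le\theta$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, take $\eps$ as in Lemma~\ref{lem-strict}, and put $a\doteq\theta+\delta$. It suffices to prove both claims with $a$ in place of $\theta$.

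\smallskip\noindent\emph{The diffusion.}
By \eqref{eq-super}, the open sets $\{(\cG^{e_i}-a)f_+<0\}$, $i=1,\dots,d$, cover $\RR^d$. A smooth partition of unity $v=(v_1,\dots,v_d)$ subordinate to this cover is a map from $\RR^d$ to $\bU$, and
\[
(\cG^{v(x)}-a)f_+(x)=\sum_iv_i(x)\,(\cG^{e_i}-a)f_+(x)\le0 .
\]
The drift $b(x,v(x))$ is locally Lipschitz with linear growth. So \eqref{eq-sde} has a strong solution with $U_t=v(X_t)$, and this control is admissible. As $f_+\ge\eps$, Lemma~\ref{lem-verif}(i) gives $\Lambda(x)\le a$.

\smallskip\noindent\emph{The queue.}
Choose $M$ such that $f_+\le M\cV$ on $B_K$, and set
\[
F\doteq f_+\wedge M\cV,\qquad D\doteq\{f_+\le M\cV\}.
\]
Then $\inf F>0$ and $B_K\subset D\subset\{\cV\le M/\eps\}$, so $D$ is bounded. Let $n\ge n_0$ be so large that, for all $x\in D$, \eqref{eq-super} holds and
\begin{equation}\label{eq-feasible}
n\rho_i+\sqrt n\,x_i\ge\sqrt n\,(e\cdot x)^+,\qquad i=1,\dots,d .
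\end{equation}

Let $(x,u)$ be a value of $(\hat X^n_t,U^{n,*}_t)$. By \eqref{eq-rate}, the coefficients in \eqref{eq-gen} are nonnegative at $(x,u)$. Hence $(\cG^u_n-a)F(x)\le(\cG^u_n-a)\phi(x)$ for every function $\phi\ge F$ with $\phi(x)=F(x)$.

If $x\notin D$, take $\phi=M\cV$. Since $\|x\|\ge K>C_0-a$, \eqref{eq-lyap} gives $(\cG^u_n-a)\phi(x)\le0$.

If $x\in D$, take $\phi=f_+$. The system holds $n+\sqrt n\,e\cdot x$ jobs. By \eqref{eq-feasible}, at most $n$ of them belong to classes other than $j(x)$, and these are all in service. So $u=e_{j(x)}$, or the queue is empty and we may take $u=e_{j(x)}$. Now \eqref{eq-super} gives $(\cG^u_n-a)\phi(x)\le0$.

In both cases $(\cG^u_n-a)F(x)\le0$, and Lemma~\ref{lem-verif}(i) yields $J^n(\hat X^n_0,U^{n,*})\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-lower} and~\ref{lem-upper}, $\Lambda(x)=\theta$ for every $x$, so $\Lambda=\theta$. Since $\hat\Lambda^n(\hat X^n_0)\le J^n(\hat X^n_0,U^{n,*})$, the same two lemmas show that both of these sequences converge to $\theta$.
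\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop-eigen}}

We use three published facts. Let $\cA\doteq\sum_i\lambda_i\partial_{ii}$, $p\doteq2d$, and $0<R<R'$.

\begin{enumerate}
\item[(E1)] \emph{Dirichlet eigenpair.} There are $\vartheta\in\RR$ and $\psi\in\cC(\bar B_R)\cap W^{2,p}_{\mathrm{loc}}(B_R)$ with $\psi>0$ in $B_R$, $\psi=0$ on $\partial B_R$, and $\min_u\cG^u\psi=\vartheta\psi$ a.e. This is \cite[Theorem~1.1]{QS08} for the convex, positively homogeneous, uniformly elliptic operator $\max_i\cG^{e_i}$, whose negative principal eigenfunction is $-\psi$.

\item[(E2)] \emph{Harnack and gradient estimates.} Suppose that $0\le\psi\in W^{2,p}_{\mathrm{loc}}(B_{R'})$ solves $\cA\psi+\tilde b\cdot\nabla\psi+\tilde c\,\psi=0$ a.e., where $\tilde b$ and $\tilde c$ are measurable and bounded by $N$. Then
\[
\|\psi\|_{\cC^{1,1/2}(B_R)}\le C(R,R',N)\inf_{B_R}\psi .
\]
This combines Harnack's inequality, the interior $L^p$ estimate and the Sobolev embedding \cite[Corollary~8.21, Theorems~9.11 and~7.26]{GT}.

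\item[(E3)] \emph{Schauder estimate.} If $\psi\in W^{2,p}_{\mathrm{loc}}(B_{R'})$ is bounded and $\cA\psi\in\cC^{0,1/2}(B_{R'})$, then $\psi\in\cC^2(B_{R'})$ and
\[
\|\psi\|_{\cC^{2,1/2}(B_R)}\le C(R,R')\Big(\sup_{B_{R'}}|\psi|+\|\cA\psi\|_{\cC^{0,1/2}(B_{R'})}\Big);
\]
see \cite[Theorem~9.19 and Corollary~6.3]{GT}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop-eigen}]
For each integer $k\ge1$, let $(\Psi_k,\theta_k)$ be given by (E1) on $B_k$, normalized by $\Psi_k(0)=1$. Selecting at each point the first vertex of $\bU$ that attains the minimum turns the equation into a linear one, to which (E2) applies. The equation also reads
\[
\cA\Psi_k=\theta_k\Psi_k-\min_u\big[b(x,u)\cdot\nabla\Psi_k+r(x,u)\Psi_k\big].
\]
The right side is a locally Lipschitz function of $(x,\Psi_k,\nabla\Psi_k)$, so (E3) applies in turn. Thus $\Psi_k\in\cC^2(B_k)$, and for $k\ge R+2$,
\begin{equation}\label{eq-local}
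\inf_{B_R}\Psi_k\ge1/C,\qquad\|\Psi_k\|_{\cC^{2,1/2}(B_R)}\le C,
\end{equation}
where $C$ depends only on $R$ and on a bound for $|\theta_k|$.

Let $\phi$ be positive and $\cC^2$ on a neighborhood of $\bar B_k$. The ratio $\Psi_k/\phi$ attains its maximum $s>0$ at an interior point $y$. The function $\Psi_k-s\phi$ has maximum zero at $y$, so $\cG^u\Psi_k(y)\le s\,\cG^u\phi(y)$ for every $u$. Dividing by $\Psi_k(y)=s\phi(y)$, we obtain
\[
\theta_k\le\frac{\min_u\cG^u\phi(y)}{\phi(y)} .
\]
With $\phi=\Psi_{k+1}$, this gives $\theta_k\le\theta_{k+1}$. With $\phi=\cV$, it gives $\theta_k\le C_0-\|y_k\|$ by \eqref{eq-lyap}, where $y_k$ maximizes $\Psi_k/\cV$.

Hence $\theta_k$ increases to a limit $\theta\le C_0$, and \eqref{eq-local} holds uniformly in $k$. Moreover, $\|y_k\|\le C_0-\theta_1$, so $\Psi_k(y_k)\le C_1$ for some constant $C_1$ and all large $k$. As $\cV\ge1$, the choice of $y_k$ then gives $\Psi_k\le C_1\cV$ on $B_k$. By \eqref{eq-local} and the Arzel\`a--Ascoli theorem, a subsequence of $\Psi_k$ converges in $\cC^2$ on every ball to a positive function $\Psi$. The equation and the bound by $C_1\cV$ pass to the limit.
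\end{proof}

\end{document}
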